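# Transfinite polyhedrality: planes detect copies of $C(K)$ in Lindenstrauss spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real Lindenstrauss space is polyhedral if and only if it contains no isometric copy of $c$, if and only if it has property (BD). We extend this three-way equivalence from $c$ to $C(K)$ for every infinite countable compact $K$, in all real and complex Lindenstrauss spaces. We deduce a classification of the two-dimensional subspaces of any real Lindenstrauss space. We also show that the extension is optimal. Up to mutual isometric embeddability, $c_0$ and the spaces $C(K)$ are the only separable real Lindenstrauss spaces whose presence is detected by two-dimensional subspaces.

## 1. Introduction

A *Lindenstrauss space* is a real or complex Banach space whose dual is isometric to an $L_1$-space. The words "embeds" and "contains" refer to linear isometries. A *plane* is a two-dimensional space over the scalar field.

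Dual balls carry the weak\* topology, $\mathbb T$ is the group of unimodular scalars, and $\Delta$ is the Cantor set. We write $M^{(\alpha)}$ for the $\alpha$-th Cantor–Bendixson derivative of a topological space $M$, and $M'=M^{(1)}$. For $x\in S_X$ let $D(x)=\{z\in B_{X^*}:z(x)=1\}$.

### Known results

Casini, Miglierina and Piasecki [1] proved that the following are equivalent for a real $\ell_1$-predual $X$:

* $X$ is polyhedral;
* $X$ does not contain $c=C([0,\omega])$;
* (BD): $\sup\{e(x):e\in\operatorname{ext}B_{X^*}\setminus D(x)\}<1$ for every $x\in S_X$.

With Veselý [2] they obtained this equivalence for all real Lindenstrauss spaces. Stronger forms of polyhedrality are compared in [3]. The paper [4] gives another criterion for containing $c$, and treats hyperplanes and almost isometric copies of $c$.

At the two ends of the scale, Zippin [14] showed that every infinite-dimensional separable real Lindenstrauss space contains $c_0$, and Lazar and Lindenstrauss [11] showed that it contains $C(\Delta)$ if its dual is nonseparable.

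For intermediate $K$, copies of $C(K)$ can be built from compact sets of extreme points of $B_{X^*}$ [7, 11]. This sufficient condition is far from necessary, as Section 6 shows. Rondoš and Sobota [13] characterized when a separable $C(K)$ embeds in $X$ in the special case $X=C(S)$. The recent paper [5] characterizes the Lindenstrauss spaces that are themselves isometric to a given $C(K)$ with $K$ countable.

### New results

For a Banach space $E$ put
$$\partial E=(\operatorname{ext}B_{E^*})/\mathbb T,$$
with the quotient topology. This space is Hausdorff, and the quotient map is open. A real finite-dimensional $E$ is polyhedral exactly when $\partial E$ is finite.

To iterate (BD), for $x\in S_X$ and $\varepsilon>0$ consider the relatively open set
$$S^\circ(x,\varepsilon)=\{z\in B_{X^*}:\operatorname{Re}z(x)>1-\varepsilon,\ |z(x)|<1\}.$$
Define $\Sigma_0=S_X$ and
$$\Sigma_\alpha=\{x\in S_X:\ \forall\beta<\alpha\ \ \forall\varepsilon>0\ \ \exists y\in\Sigma_\beta\text{ with }D(y)\subset S^\circ(x,\varepsilon)\}.$$
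Then $\Sigma_1$ is the set of points at which (BD) fails (Lemma 4.3).

**Theorem A.** *Let $X$ be a real or complex Lindenstrauss space, let $1\le\alpha<\omega_1$, and let $n\ge1$ be an integer. The following are equivalent.*

1. *Some plane $E\subset X$ satisfies $|(\partial E)^{(\alpha)}|\ge n$.*
2. *Some closed subspace $E\subset X$ satisfies $|(\partial E)^{(\alpha)}|\ge n$.*
3. *$X$ contains $C([0,\omega^\alpha n])$.*
4. *There are $x_1,\dots,x_n\in\Sigma_\alpha$ such that the sets $\mathbb TD(x_i)$ are pairwise disjoint.*

*If $X$ is separable, the copy in (3) can be chosen $1$-complemented.*

The theorem of [1, 2] is the real case $\alpha=n=1$, stated for the negations. At that first level we obtain more.

**Corollary B.** *For a real or complex Lindenstrauss space $X$, the following are equivalent.*

* (a) *Every finite-dimensional subspace of $X$ embeds in some $\ell_\infty^m$.*
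* (b) *$X$ does not contain $c$.*
* (c) *$\sup\{|e(x)|:e\in\operatorname{ext}B_{X^*},\ |e(x)|<1\}<1$ for every $x\in S_X$, where $\sup\emptyset=0$.*
* (d) *$B_{X^*}$ has no infinite strictly decreasing sequence of weak\*-closed faces.*

Condition (d) is a correct replacement for Lazar's facial characterization of polyhedrality [10], which was disproved in [2].

**Theorem C.** *Let $E\neq\{0\}$ be separable with $\operatorname{ext}B_{E^*}$ weak\*-closed, as is the case for every real plane. A Lindenstrauss space contains $E$ if and only if it contains $C(\partial E)$.*

*Consequently, every real Lindenstrauss space $X$ of dimension at least two satisfies one of the following.*

* (i) *There is a compact metric $K$ such that $X$ contains $C(K)$ and every plane of $X$ embeds in $C(K)$.*
* (ii) *There is $1\le\alpha\le\omega_1$ such that $X$ contains $C([0,\gamma])$ for all $\gamma<\omega^\alpha$, and every plane of $X$ embeds in one of these spaces.*

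Call a real space $Y$ *determined by planes* if it embeds in every real Lindenstrauss space that contains all the planes of $Y$.

**Theorem D.** *A separable real Lindenstrauss space $Y$ of dimension at least two is determined by planes if and only if $Y$ and $Y_0$ embed in each other, where $Y_0=c_0$ or $Y_0=C(K)$ for some compact metric $K$.*

To my knowledge, the following are new:

* Theorem A for real spaces when $(\alpha,n)\ne(1,1)$, and for complex spaces at every level;
* condition (d) and the complex case of Corollary B;
* Theorem C, apart from the case of uncountable $\partial E$, which is essentially in [11];
* Theorem D.

The complementation argument in Theorem A follows an idea of Pełczyński [12].

## 2. Standard facts

**(F1)** (Mazurkiewicz–Sierpiński.) A nonempty countable compact Hausdorff space is homeomorphic to some $[0,\gamma]$. It is determined by the order $\alpha$ and the finite cardinality $n$ of its last nonempty derivative. For $\alpha\ge1$ it is homeomorphic to $[0,\omega^\alpha n]$. We also use that $N^{(\xi)}\subset\pi(M^{(\xi)})$ for any continuous surjection $\pi:M\to N$ of compact Hausdorff spaces.

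**(F2)** In a compact convex set, the open slices containing an extreme point form a neighbourhood base at that point (Choquet's lemma). A Radon probability whose barycentre lies in a closed face is carried by that face.

**(F3)** Let $X\subset W$ with $X$ Lindenstrauss, let $G\subset W$ be finite-dimensional, and let $\varepsilon>0$. There is a linear map $R:G\to X$ that fixes $G\cap X$ and has $\|R\|\le1+\varepsilon$. Indeed, $X^{**}$ is $1$-injective [9], so the inclusion $X\to X^{**}$ extends to a contraction on $W$, and local reflexivity applies.

**(F4)** [8, Theorem I.2.2] A closed subspace $J\subset X$ is an M-ideal if, for all $x\in B_X$, $y_1,y_2,y_3\in B_J$ and $\varepsilon>0$, some $y\in J$ satisfies $\|x+y_j-y\|\le1+\varepsilon$ for $j=1,2,3$.

**(F5)** (Ando–Choi–Effros [8, Theorem II.2.1].) Let $J$ be an M-ideal in $X$, and let $Y$ be separable with the metric approximation property. Every linear contraction $Y\to X/J$ lifts to a linear contraction $Y\to X$.

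**(F6)** (Gordon [6].) Let $M,N$ be countable compact spaces. If there is an isomorphic embedding $T:C(M)\to C(N)$ of the real spaces with $\|T\|\|T^{-1}\|<3$, then $|M^{(\xi)}|\le|N^{(\xi)}|$ for all $\xi$.

**(F7)** $C(\Delta)$ contains every separable Banach space. Every infinite-dimensional real Lindenstrauss space contains $c_0$ (see [14], and [9, §23] for the reduction to separable spaces).

For each countable $\alpha\ge1$, fix ordinals $\alpha_1\le\alpha_2\le\dots<\alpha$ with $\sup_k(\alpha_k+1)=\alpha$. We use the following gluing observation.

**(G)** If $\Omega_k$ are countable compact spaces and each $\Omega_k^{(\alpha_k)}$ is a singleton, then the one-point compactification $\Omega$ of $\bigsqcup_k\Omega_k$ satisfies $\Omega^{(\alpha)}=\{\infty\}$.

Indeed, every $\Omega_k^{(\alpha)}$ is empty, whereas for $\beta<\alpha$ the set $\Omega_k^{(\beta)}$ is nonempty for all large $k$.

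## 3. An embedding criterion

Faces are convex and nonempty. A proper face of a dual ball lies in the unit sphere, and therefore meets each $\mathbb T$-orbit at most once.

A *facial family* for a Banach space $E$ over a compact metric space $K$ is a family $(F_t)_{t\in K}$ of closed proper faces of $B_{E^*}$ such that

* the sets $\mathbb TF_t$ are pairwise disjoint;
* the graph $\{(t,z):z\in F_t\}$ is closed in $K\times B_{E^*}$.

If $E\subset X$, the restriction map $B_{X^*}\to B_{E^*}$ is continuous, affine, onto and $\mathbb T$-equivariant. Taking preimages therefore turns a facial family for $E$ into one for $X$.

**Proposition 3.1.** *A Lindenstrauss space $X$ contains $C(K)$ if and only if $X$, or equivalently some subspace of $X$, has a facial family over $K$.*

This is an analogue of Holsztyński's theorem on isometries between spaces of continuous functions. The connection between faces and M-ideals is classical (see [8]), and Step 2 below is a Korovkin-type argument.

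*Proof.* The sets $\{\delta_t\}$ form a facial family for $C(K)$. This proves necessity.

Conversely, let $(F_t)$ be a facial family for $X$. Put $B=B_{X^*}$, $Z=\bigcup_t\mathbb TF_t$, and
$$W=\{g\in C(B):g(\lambda z)=\lambda g(z)\text{ for all }\lambda\in\mathbb T,\ z\in B\}.$$
We regard $X$ as a subspace of $W$.

The map $(\lambda,t,z)\mapsto\lambda z$ is a continuous bijection from the product of $\mathbb T$ and the graph onto $Z$. Hence it is a homeomorphism and $Z$ is compact. The formula
$$\hat f(\lambda z)=\lambda f(t)\qquad(z\in F_t)$$
thus defines a linear isometry $f\mapsto\hat f$ of $C(K)$ into $C(Z)$. Let
$$A_0=\{x|_Z+\hat f:x\in X,\ f\in C(K)\},\qquad A=\{g\in W:g|_Z\in A_0\}.$$
Every element of $A_0$ extends to an element of $A$ of the same norm: take a Tietze extension $g$ and replace it by $\int_{\mathbb T}\bar\lambda g(\lambda\,\cdot)\,d\lambda$.

**Step 1.** *If $z\in Z$ and $\varphi\in B_{W^*}$ extends $z$, then $\varphi(g)=g(z)$ for all $g\in A$.*

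For $g\in W$ we have $\|g\|=\max_B\operatorname{Re}g$. By Hahn–Banach separation, $\varphi$ is therefore represented by a Radon probability $\nu$ on $B$. Its barycentre is $z$, which lies in a closed face $\lambda F_t$. By (F2), $\nu$ is carried by this face. On this face $g$ equals an element of $X$ plus a constant. Hence $\int g\,d\nu=g(z)$.

**Step 2.** *Given $g\in A$, finitely many $x_j\in X$, and $\varepsilon>0$, there is $u\in X$ with*
$$\sup_Z|u-g|<\varepsilon,\qquad\|u-x_j\|\le(1+\varepsilon)\|g-x_j\|\ \text{ for all }j.\tag{3.1}$$

Direct the pairs $i=(G,\eta)$, where $G\subset W$ is finite-dimensional and $0<\eta<1$, by increasing $G$ and decreasing $\eta$. Let $R_i:G\to X$ be given by (F3), and put $R_ih=0$ for $h\notin G$. We claim that $\sup_Z|R_ig-g|\to0$.

Otherwise, along a subnet, there are $z_i\in Z$ with $|z_i(R_ig)-g(z_i)|\ge\delta>0$. By Tychonoff's theorem we may assume that $z_i\to z\in Z$ and that $\varphi(h)=\lim z_i(R_ih)$ exists for every $h\in W$. The functional $\varphi$ is linear, has norm at most one, and extends $z$. Step 1 gives $\varphi(g)=g(z)=\lim g(z_i)$, a contradiction.

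Now take $u=R_ig$ for a sufficiently large $i$, and note that $u-x_j=R_i(g-x_j)$.

**Step 3.** Let $J=\{x\in X:x|_Z=0\}$. By (3.1) with $x_j=0$, the restrictions of elements of $B_X$ are dense in the unit ball of $\overline{A_0}$. The usual successive approximation argument shows that restriction induces an isometry of $X/J$ onto $\overline{A_0}$. In particular, $\operatorname{dist}(u,J)=\sup_Z|u|$ for $u\in X$.

**Step 4.** *$J$ is an M-ideal.*

Take $x\in B_X$, $y_1,y_2,y_3\in B_J$ and $\varepsilon>0$. On $B$ define
$$\chi=\min\{1,\varepsilon^{-1}\max_j|y_j|\},\qquad g=\chi x.$$
Then $g\in W$ and $g|_Z=0$, so $g\in A$. Considering separately the points where $\chi=1$ and where $\chi<1$, we get
$$|x+y_j-g|=|(1-\chi)x+y_j|\le1+\varepsilon.$$
By (3.1) there is $u\in X$ with $\|x+y_j-u\|\le(1+\varepsilon)^2$ and $\sup_Z|u|<\varepsilon$. Step 3 gives $y\in J$ with $\|u-y\|<\varepsilon$. Since $\varepsilon$ is arbitrary, (F4) applies.

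Finally, $C(K)$ is separable and has the metric approximation property. By (F5) there is a contraction $T:C(K)\to X$ with $(Tf)|_Z=\hat f$. Since $\|\hat f\|=\|f\|$, it is an isometry. ∎

## 4. Proofs of Theorem A and Corollary B

**Lemma 4.1.** *Let $\pi:M\to N$ be continuous, with $M$ metrizable and $N$ Hausdorff, and let $\alpha<\omega_1$. Suppose that sets $R_\beta\subset M$, $\beta\le\alpha$, satisfy:*

$(*)$ *if $\beta<\gamma\le\alpha$ and $p\in R_\gamma$, every neighbourhood of $p$ contains some $q\in R_\beta$ with $\pi(q)\ne\pi(p)$.*

*If $|\pi(R_\alpha)|\ge n$, there is a countable compact $\Omega\subset M$ with $|\Omega^{(\alpha)}|=n$ on which $\pi$ is injective.*

*Proof.* We can separate $n$ points of $\pi(R_\alpha)$ by disjoint open sets. So it suffices to find such an $\Omega$, with $n=1$, inside any open neighbourhood $V_0$ of any $p\in R_\alpha$. We argue by induction on $\alpha$. For $\alpha=0$ take $\{p\}$.

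Let $\alpha\ge1$. Using $(*)$ and the Hausdorff property, choose successively open sets $U_k,V_k\subset V_{k-1}$ with
$$U_k\cap R_{\alpha_k}\ne\emptyset,\quad p\in V_k,\quad\operatorname{diam}V_k<1/k,\quad\pi(U_k)\cap\pi(V_k)=\emptyset.$$
The sets $\pi(U_k)$ are pairwise disjoint and omit $\pi(p)$. Take $\Omega_k\subset U_k$ from the inductive hypothesis for $\alpha_k$. By (G), the set $\Omega=\{p\}\cup\bigcup_k\Omega_k$ works. ∎

Since the quotient map $\pi:\operatorname{ext}B_{E^*}\to\partial E$ is open, the sets
$$R_\beta=\pi^{-1}\big((\partial E)^{(\beta)}\big)\tag{4.1}$$
satisfy $(*)$ for every Banach space $E$.

**Lemma 4.2.** *If $\alpha<\omega_1$ and $|(\partial E)^{(\alpha)}|\ge n$, then $|(\partial E_0)^{(\alpha)}|\ge n$ for some separable closed subspace $E_0\subset E$.*

*Proof.* Use the sets (4.1). For an extreme point $e$, a finite set $Q\subset E$ and $k\ge1$, write
$$N(e,Q,k)=\{z\in B_{E^*}:|z(v)-e(v)|<1/k\text{ for all }v\in Q\}.$$
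Start with $n$ points of $R_\alpha$ in distinct orbits. By countably many countable enlargements we obtain countable sets $\mathcal E\subset\operatorname{ext}B_{E^*}$ and $V\subset E$, with $\mathcal E$ containing those points, such that:

* (a) any two points of $\mathcal E$ in distinct orbits have linearly independent restrictions to $V$;
* (b) for $e\in\mathcal E$, finite $Q\subset V$ and $k\ge1$, there are $w\in V$ and $r\in\mathbb R$ with $e\in\{z\in B_{E^*}:\operatorname{Re}z(w)>r\}\subset N(e,Q,k)$;
* (c) if moreover $e\in R_\gamma$ and $\beta<\gamma\le\alpha$, then $N(e,Q,k)$ meets $(\mathcal E\cap R_\beta)\setminus\mathbb Te$.

Witnesses for (b) come from (F2), and witnesses for (c) from $(*)$. Put $E_0=\overline{\operatorname{span}}\,V$.

We check that $e|_{E_0}$ is extreme for each $e\in\mathcal E$. Suppose $e|_{E_0}=(u+u')/2$ with $u,u'\in B_{E_0^*}$, and extend $u,u'$ to elements of $B_{E^*}$. Every slice in (b) contains one of these extensions. Hence
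$$|u(v)-e(v)|=|u'(v)-e(v)|<1/k$$
for all $v\in V$ and all $k$. So $u=u'$.

Now (a), (c) and induction on $\gamma\le\alpha$ show that the orbit of $e|_{E_0}$ lies in $(\partial E_0)^{(\gamma)}$ whenever $e\in\mathcal E\cap R_\gamma$. By (a), the initial $n$ orbits remain distinct. ∎

### Proof of Theorem A

Put $K=[0,\omega^\alpha n]$. The implication (1)⇒(2) is trivial.

**(2)⇒(3).** By Lemma 4.2 we may assume that $E$ is separable. Lemma 4.1, applied to (4.1), and (F1) give a copy $\Omega\subset\operatorname{ext}B_{E^*}$ of $K$ that meets each orbit at most once. The singletons of $\Omega$ form a facial family for $E$. Apply Proposition 3.1.

**(3)⇒(1).** Realize $K$ as a subset of $[0,1]$, and let $E=\operatorname{span}\{\cos,\sin\}\subset C(K)$. In the dual coordinates, $B_{E^*}$ is the convex hull of
$$\{\lambda(\cos t,\sin t):\lambda\in\mathbb T,\ t\in K\}.$$
This compact set lies on the Euclidean unit sphere, so it is exactly the set of extreme points. Distinct values of $t$ give distinct orbits. Thus $\partial E$ is homeomorphic to $K$.

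**(3)⇒(4).** Let $T:C(K)\to X$ be an isometry. For $t\in K$ choose a continuous $f_t:K\to[0,1]$ equal to $1$ exactly at $t$. Then
$$D(Tf_t)=\{z\in B_{X^*}:T^*z=\delta_t\},$$
so the sets $\mathbb TD(Tf_t)$ are pairwise disjoint.

We show by induction on $\gamma$ that $t\in K^{(\gamma)}$ implies $Tf_t\in\Sigma_\gamma$. Given $\beta<\gamma$ and $\varepsilon>0$, choose $s\in K^{(\beta)}\setminus\{t\}$ with $f_t(s)>1-\varepsilon$. Then $Tf_s\in\Sigma_\beta$. For $z\in D(Tf_s)$ we have $z(Tf_t)=f_t(s)$, so $D(Tf_s)\subset S^\circ(Tf_t,\varepsilon)$. This completes the induction, and the $n$ points of $K^{(\alpha)}$ give (4).

**(4)⇒(3).** We prove the following claim by induction on $\alpha\ge0$.

> If $x\in\Sigma_\alpha$ and $U\supset D(x)$ is open in $B_{X^*}$, there is a facial family contained in $U$ over a countable compact space whose $\alpha$-th derivative is a singleton.

For $\alpha=0$ use the single face $D(x)$. Let $\alpha\ge1$. By compactness, choose $\varepsilon_1\in(0,1)$ with $\{z\in B_{X^*}:\operatorname{Re}z(x)>1-\varepsilon_1\}\subset U$.

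Given $\varepsilon_k$, choose $y_k\in\Sigma_{\alpha_k}$ with $D(y_k)\subset S^\circ(x,\varepsilon_k)$. Since $D(y_k)$ is compact, there is $0<\varepsilon_{k+1}<\varepsilon_k/2$ such that
$$D(y_k)\subset U_k:=\{z\in B_{X^*}:\operatorname{Re}z(x)>1-\varepsilon_k,\ |z(x)|<1-\varepsilon_{k+1}\}.$$
The sets $\mathbb TD(x),\mathbb TU_1,\mathbb TU_2,\dots$ are pairwise disjoint, because $|z(x)|$ has disjoint ranges on them.

The inductive hypothesis gives a facial family in $U_k$ over a space $\Omega_k$ with $\Omega_k^{(\alpha_k)}$ a singleton. Combine these families over the one-point compactification of $\bigsqcup_k\Omega_k$, and set $F_\infty=D(x)$. If $t_i\to\infty$, $z_i\in F_{t_i}$ and $z_i\to z$, then $\operatorname{Re}z(x)=1$, so $z\in F_\infty$. The graph is therefore closed, and (G) proves the claim.

Since $B_{X^*}/\mathbb T$ is compact Hausdorff, the sets $\mathbb TD(x_i)$ in (4) have pairwise disjoint $\mathbb T$-invariant open neighbourhoods. Apply the claim in each of them. By (F1), the union of the resulting families is a facial family over a copy of $K$. Proposition 3.1 gives (3).

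**Complementation.** Let $X$ be separable and let $T:C(K)\to X$ be an isometry. The set
$$M=\{z\in B_{X^*}:T^*z=\delta_t\text{ for some }t\in K\}$$
is compact and metrizable, and $\pi(z)=t$ maps it continuously onto $K$. Put $R_0=M$. Recursively, let $R_\gamma$ consist of all $p\in M$ that satisfy the conclusion of $(*)$ for every $\beta<\gamma$. These sets decrease with $\gamma$.

By induction, $K^{(\gamma)}\subset\pi(R_\gamma)$. Indeed, for $\gamma\ge1$ and $t\in K^{(\gamma)}$, choose $t_k\in K^{(\gamma_k)}\setminus\{t\}$ converging to $t$, and $p_k\in R_{\gamma_k}$ with $\pi(p_k)=t_k$. Any cluster point of $(p_k)$ lies in $R_\gamma\cap\pi^{-1}(t)$.

Lemma 4.1 now gives a copy $\Omega\subset M$ of $K$ on which $\pi$ is injective. Since $K$ is compact, metrizable and zero-dimensional, there is a continuous retraction $r:K\to\pi(\Omega)$. The contraction
$$C(\Omega)\to X,\qquad f\mapsto T\big(f\circ(\pi|_\Omega)^{-1}\circ r\big)$$
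is a right inverse of the contraction $x\mapsto x|_\Omega$. Its range is a $1$-complemented copy of $C(K)$. ∎

**Lemma 4.3.** *In any Banach space, $x\in S_X$ belongs to $\Sigma_1$ if and only if the supremum in Corollary B(c) equals $1$.*

*Proof.* Every $D(y)$ contains an extreme point of $B_{X^*}$, which proves necessity. Conversely, if the supremum is $1$, every $S^\circ(x,\varepsilon)$ contains an extreme point. By (F2) it contains a nonempty slice $\{z:\operatorname{Re}z(y)>r\}$. Here $y\ne0$, because $S^\circ(x,\varepsilon)\ne B_{X^*}$. This slice contains $D(y/\|y\|)$. ∎

### Proof of Corollary B

The equivalence (b)⇔(c) follows from Theorem A and Lemma 4.3.

**(a)⇒(b).** The space $c$ contains a plane $E$ with $\partial E$ infinite. Such a plane embeds in no $\ell_\infty^m$.

**(b)⇒(a).** Suppose that a finite-dimensional $E\subset X$ embeds in no $\ell_\infty^m$. Then $\partial E$ is infinite. Among the faces of $B_{E^*}$ containing extreme points from infinitely many orbits, choose $G$ of least real dimension. The whole ball is allowed.

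Take a convergent sequence of extreme points $e_k\in G$ in distinct orbits. They lie in the relative boundary of $G$, and so does their limit. The limit thus belongs to a face $G_0$ of smaller dimension. By minimality, $G_0$ meets only finitely many of the orbits $\mathbb Te_k$; discard those terms. The faces $\{e_k\}$ together with $G_0$ form a facial family over $[0,\omega]$. Hence $X$ contains $c$.

**(b)⇒(d).** Let $G_0\supsetneq G_1\supsetneq\cdots$ be closed faces, which we may assume proper. By Krein–Milman, choose $e_k\in\operatorname{ext}G_k\setminus G_{k+1}$. The faces $F_k=\{e_k\}$ and $F_\omega=\bigcap_kG_k$ are disjoint subsets of the proper face $G_0$, so their orbits are disjoint. Every cluster point of $(e_k)$ lies in $F_\omega$. This is a facial family over $[0,\omega]$, so $X$ contains $c$.

**(d)⇒(b).** If $T:C([0,\omega])\to X$ is an isometry, the sets
$$\{z\in B_{X^*}:T^*z\text{ is a probability carried by }[k,\omega]\}$$
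form a strictly decreasing sequence of closed faces. ∎

## 5. Proof of Theorem C

The space $\partial E$ is compact and metrizable. Over any zero-dimensional compact $\Omega\subset\partial E$, the quotient map has a continuous section $\sigma$. To see this, note that near the orbit of $e$ we can fix $x$ with $e(x)\ne0$ and select the representative $z$ with $z(x)>0$. These local sections can be glued along a finite clopen partition of $\Omega$.

The singletons $\{\sigma(t)\}$ form a facial family. Hence every Lindenstrauss space containing $E$ contains $C(\Omega)$.

If $\partial E$ is countable, take $\Omega=\partial E$. The converse holds because $x\mapsto\sigma(\cdot)(x)$ embeds $E$ in $C(\partial E)$.

If $\partial E$ is uncountable, take $\Omega$ to be a Cantor set. Both $E$ and $C(\partial E)$ have facial families over $\Omega$. A Lindenstrauss space containing either of them contains $C(\Delta)$, and so contains both by (F7).

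Now let $X$ be real with $\dim X\ge2$. If $X$ contains $C(\Delta)$, then (i) holds. Otherwise $\partial E$ is countable for every plane $E\subset X$. The set
$$\{\gamma<\omega_1:X\text{ contains }C([0,\gamma])\}$$
is an initial segment $[0,\eta)$. By the first part and (F1), every plane of $X$ embeds in some $C([0,\gamma])$ with $\gamma<\eta$. In particular $\eta\ge2$.

If $\eta$ is a power of $\omega$, including the case $\eta=\omega_1=\omega^{\omega_1}$, then (ii) holds. Otherwise
$$\omega^\alpha m<\eta\le\omega^\alpha(m+1)$$
for some $\alpha\ge0$ and some integer $m\ge1$. For $\omega^\alpha m\le\gamma<\eta$, the space $[0,\gamma]$ is homeomorphic to $K=[0,\omega^\alpha m]$. Thus (i) holds. ∎

## 6. Optimality

In this section the scalars are real. Fix $2\le\alpha<\omega_1$ and put $L=[0,\omega^\alpha)$.

**Proposition 6.1.** *There is an $\ell_1$-predual $X_\alpha$ with the following properties.*

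1. *$X_\alpha$ contains $C([0,\gamma])$ for every $\gamma<\omega^\alpha$, although $\partial X_\alpha$ is discrete.*
2. *No Banach space containing all these $C([0,\gamma])$ embeds in both $X_\alpha$ and $C_0(L)$.*

*In particular, $X_\alpha$ does not contain $C_0(L)$.*

### Construction

Partition $L$ into nonempty compact open intervals $K_1,K_2,\dots$. Choose numbers $0<\varepsilon_t\le1/8$, $t\in L$, such that $\{t:\varepsilon_t>\delta\}$ is finite for every $\delta>0$.

Define finite sets $A_n$ with at least two elements, and *blocks* $\Gamma_n=K_n\times A_n$, recursively. The set $A_1$ consists of two auxiliary symbols. For $n\ge2$, take $A_n\subset\Gamma_1\cup\dots\cup\Gamma_{n-1}$. By enumerating each block when it is constructed, arrange that every point of $\Gamma=\bigsqcup_n\Gamma_n$ belongs to $A_n$ for all large $n$. Give $\Gamma$ the sum topology, with each factor $A_n$ discrete.

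For $x\in\ell_\infty(\Gamma)$, set $x(a)=0$ when $a\in A_1$. For $(t,a)\in\Gamma_n$ define
$$m_t(x)=\frac1{|A_n|}\sum_{b\in A_n}x(t,b),$$
$$Px(t,a)=(1-\varepsilon_t)x(t,a)+\varepsilon_tm_t(x),\qquad\Phi x(t,a)=\tfrac12x(a).$$
Put
$$X=X_\alpha=\{x\in\ell_\infty(\Gamma):(P-\Phi)x\in C_0(\Gamma)\}.$$

The function $\Phi x$ is always continuous, so $Px$ is continuous for $x\in X$. On the fibre over $t$, the operator $P$ acts by a matrix $P_t$ that fixes constants and satisfies
$$\|P_t\|=1,\qquad\|I-P_t\|\le2\varepsilon_t,\qquad\|P_t^{-1}\|\le(1-2\varepsilon_t)^{-1}\le4/3.$$

### Proof of (1)

Let $x$ be a bounded function on the first $N$ blocks with $Px$ continuous. Extend it by setting $x=P^{-1}\Phi x$ successively on $\Gamma_{N+1},\Gamma_{N+2},\dots$. The extension belongs to $X$ and depends linearly on $x$. It preserves the norm, because $\|P^{-1}\Phi\|\le2/3$.

Applying this to $x(t,a)=f(t)$ embeds $C(K_1\cup\dots\cup K_N)$ in $X$. Hence $X$ contains every $C([0,\gamma])$ with $\gamma<\omega^\alpha$.

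Next we identify the dual. The operators $P$ and $\Phi$ are adjoints of operators on $\ell_1(\Gamma)$, and $\|I-(P-\Phi)\|\le3/4$. Thus $P-\Phi$ maps $X$ isomorphically onto $C_0(\Gamma)$. Since $C_0(\Gamma)^*=\ell_1(\Gamma)$, the natural contraction $\ell_1(\Gamma)\to X^*$ is onto.

To see that it is isometric, fix $N$ and $0<\delta<1/2$. Let $S\subset K_1\cup\dots\cup K_N$ be any finite set that meets each of these intervals and contains all their points with $\varepsilon_t>\delta$. Choose a continuous retraction $r$ of each $K_n$, $n\le N$, onto $S\cap K_n$. Given $v_s\in[-1,1]^{A_n}$ for $s\in S\cap K_n$, put
$$x(t,\cdot)=P_t^{-1}P_{r(t)}v_{r(t)}.$$
Then $Px$ is continuous, $x(s,\cdot)=v_s$ for $s\in S$, and $\|x\|\le(1-2\delta)^{-1}$. Extend $x$ as above. It follows that finitely supported vectors have the same norm in $\ell_1(\Gamma)$ and in $X^*$.

So $X^*=\ell_1(\Gamma)$ isometrically. The extreme points of its ball are the evaluations $\pm e_g$, $g\in\Gamma$.

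We record three properties.

**(P1)** For $x\in X$, we have $\sup_{(t,a)\in\Gamma_n}|x(t,a)-\frac12x(a)|\to0$ as $n\to\infty$.

Indeed, this difference is at most $|(P-\Phi)x(t,a)|+2\varepsilon_t\|x\|$.

**(P2)** The map $t\mapsto m_t\in B_{X^*}$ is weak\*-continuous.

This holds because $m_t(x)=m_t(Px)$.

**(P3)** Every sequence of distinct evaluations has a subsequence converging either to a functional of norm at most $1/2$, or to
$$(1-\varepsilon_u)e_{(u,a)}+\varepsilon_um_u\qquad\text{for some }n,\ u\in K_n',\ a\in A_n.\tag{6.1}$$

If the sequence eventually leaves every block, the first alternative follows from (P1). Otherwise some subsequence has the form $e_{(s_k,a)}$, with distinct $s_k\to u$ in a single $K_n$. Then $\varepsilon_{s_k}\to0$, so $x(s_k,a)\to Px(u,a)$ for every $x\in X$.

Neither kind of limit in (P3) is extreme. Hence $\partial X$ is discrete, and (1) is proved.

### Proof of (2)

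Suppose that $Y$ contains $C([0,\gamma])$ for all $\gamma<\omega^\alpha$, and that $U:Y\to C_0(L)$ and $V:Y\to X$ are isometries. Write $\alpha=1+\beta$, so that $\beta\ge1$.

**Step 1.** *There are $y\in S_Y$ and $0<\theta<1/2$ such that the compact set $H=\{s\in L:|Uy(s)|\ge\theta\}$ satisfies $H^{(\beta)}=\emptyset$.*

If $\alpha$ is infinite, then $\beta=\alpha$ and $L^{(\beta)}=\emptyset$, so any choice works.

Let $\alpha$ be finite. Suppose that $\sup_{L'}|Uy|\ge\|y\|/2$ for all $y\in Y$. Then $C([0,\omega^\beta2])\subset Y$ admits an isomorphic embedding of distortion at most $2$ into $C([0,\omega^\alpha]')$. The $\beta$-th derivatives of these two compact spaces have two points and one point, respectively. This contradicts (F6).

Hence $\sup_{L'}|Uy|<\theta<1/2$ for some $y\in S_Y$ and some $\theta$. The compact set $H$ then consists of isolated points, so it is finite.

**Step 2.** Choose $a_0\in\Gamma$ with $|Vy(a_0)|>2\theta$. By (P1) there is $N$ such that
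$$a_0\in A_n\quad\text{and}\quad|Vy(u,a_0)|>\theta\qquad(n>N,\ u\in K_n).\tag{6.2}$$
The nonempty compact space
$$M=H\sqcup(K_1\cup\dots\cup K_N)'$$
satisfies $M^{(\beta)}=\emptyset$. Let $M^{(\xi)}$ be its last nonempty derivative. Then $\xi<\beta$, and $p=|M^{(\xi)}|$ is finite.

Put $K=[0,\omega^{1+\xi}(p+1)]$, so that $|(K')^{(\xi)}|=p+1$. Since $1+\xi<\alpha$, we may regard $C(K)$ as a subspace of $Y$. Define $\psi:M\to B_{C(K)^*}$ by
$$\psi(s)=(U^*\delta_s)|_{C(K)}\ \ (s\in H),\qquad\psi(u)=(V^*m_u)|_{C(K)}\ \ \big(u\in(K_1\cup\dots\cup K_N)'\big).$$
By (P2), this map is continuous.

**Step 3.** *For every $t\in K'$, the set $\psi(M)$ contains $\delta_t$ or $-\delta_t$.*

Choose distinct $t_k\to t$. By Hahn–Banach and Krein–Milman, each $\delta_{t_k}$ is the restriction, through $V$, of some $\pm e_{g_k}$. The points $g_k$ are distinct. Pass to a subsequence with constant sign $\sigma$, and apply (P3). The limit restricts to $\sigma\delta_t$. It therefore has norm one and is of the form (6.1).

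The functional (6.1) is a convex combination, with strictly positive coefficients, of all the $e_{(u,b)}$, $b\in A_n$. Since $\sigma\delta_t$ is extreme, every $e_{(u,b)}$ restricts to $\sigma\delta_t$, and so does $m_u$.

If $n\le N$, then $\psi(u)=\sigma\delta_t$, as required.

If $n>N$, put $y^*=V^*e_{(u,a_0)}$. This functional restricts to $\sigma\delta_t$, and $|y^*(y)|>\theta$ by (6.2). Extend $y^*$ through $U$ by Hahn–Banach. We see that the closed face
$$\{\mu\in B_{C_0(L)^*}:(U^*\mu)|_{C(K)}=\sigma\delta_t\}$$
contains a $\mu$ with $|\mu(Uy)|>\theta$. By Krein–Milman, it contains an extreme point $\pm\delta_s$ with the same property. Then $s\in H$ and $\psi(s)=\pm\delta_t$. This proves Step 3.

By Step 3, the closed subset $\psi^{-1}(\{\pm\delta_t:t\in K'\})$ of $M$ maps continuously onto $K'$. Now (F1) gives
$$p+1=|(K')^{(\xi)}|\le|M^{(\xi)}|=p,$$
a contradiction. ∎

### Proof of Theorem D

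Suppose first that $Y$ and $Y_0$ embed in each other, and that a Lindenstrauss space $X$ contains all the planes of $Y$. It suffices to embed $Y_0$ in $X$.

* If $Y_0=c_0$, then $X$ contains all polygonal planes. By Theorem C it contains every $\ell_\infty^m$, so it contains $c_0$ by (F7).
* If $Y_0=C(K)$ with $K$ countable, then $|K|\ge2$. The construction in the proof of (3)⇒(1) gives a plane $E\subset C(K)$ with $\partial E$ homeomorphic to $K$. Apply Theorem C.
* If $Y_0=C(K)$ with $K$ uncountable, then $Y_0$ contains the Euclidean plane. By the proof of Theorem C, $X$ contains $C(\Delta)$, and hence $Y_0$.

Conversely, let $Y$ be determined by planes, and apply Theorem C to $Y$. In case (i), $Y$ and $C(K)$ embed in each other. In case (ii), $Y$ embeds in $C_0([0,\omega^\alpha))$, and there are three possibilities.

* If $\alpha=1$, then $Y$ embeds in $c_0$. It is infinite-dimensional, so it contains $c_0$ by (F7).
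* If $\alpha=\omega_1$, note that every function in $C_0([0,\omega_1))$ vanishes beyond some countable ordinal. By separability, $Y$ embeds in some $C([0,\gamma])$ with $\gamma<\omega_1$, and this space embeds in $Y$.
* If $2\le\alpha<\omega_1$, then $X_\alpha$ contains all the planes of $Y$. So $Y$ also embeds in $X_\alpha$, contradicting Proposition 6.1(2). ∎
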